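\documentclass[12pt]{article}
\usepackage{mathrsfs,mathtools,amssymb,amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=32mm,bottom=32mm]{geometry}

\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\Fb}{\mathscr{F}_{\mathrm b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Phigt}{\widetilde{\Phi}_{\mathrm g}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{\sc A short proof of the holomorphy of the ground state and energy for bosonic quadratic Hamiltonians}
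\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imura, Izumi, Matsuzawa and Sasaki proved that the ground state of a bosonic quadratic
Hamiltonian and its energy are holomorphic in the coupling constant wherever a one-particle
accretivity condition holds. We give a short proof of their two general theorems under the
same hypotheses. One resolvent identity gives the result for the energy. It also shows that
the operator determining the ground state is the Cayley transform of a compression of a
bounded, strictly accretive operator. The series for the ground state then converges by the
ratio test.
\end{abstract}

\tableofcontents

\section{Introduction}

Perturbation theory describes the ground state of a quantum field model and its energy by
power series in the coupling constant. To justify these series, one shows that both objects
are holomorphic in that constant. For a massless field the ground state energy is not
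isolated in the spectrum, so the regular perturbation theory of \cite{Kato} does not apply.
The renormalization analysis of Bach, Fr\"ohlich and Sigal \cite{BFS} was used by Griesemer
and Hasler \cite{GH} to obtain analyticity in such a situation, for weak coupling.

Quadratic Hamiltonians allow one to go beyond weak coupling, because Bogoliubov
transformations diagonalize them \cite{Rui,NNS,Der}. For the class treated by Matsuzawa,
Sasaki and Usami \cite{MSU}, the answer is expressed through the free one-particle energy $T$
and an operator $S=(T^2+W)^{1/2}$. The ground state energy is half the trace of $S-T$. The
ground state is a squeezed state, whose two-particle kernel $K_1$ is the Cayley transform of
$T^{-1/2}ST^{-1/2}$.

Imura, Izumi, Matsuzawa and Sasaki \cite[Theorems 3.2 and 4.5]{IIMS} recently proved that both
expressions are holomorphic when $W$ depends holomorphically on a parameter and
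$1+T^{-1}WT^{-1}$ has positive real part. The ground state is the harder of the two. Their
argument uses three integral inequalities in the trace norm, Mattner's theorem on
differentiation under the integral sign, a Heinz inequality for m-accretive operators, the
determinant formula for the norm of a squeezed state, moment bounds for the number operator,
and a holomorphy criterion involving second derivatives.

In this paper, we prove both theorems, together with the trace-norm holomorphy of $K_1$,
without these tools. The proof rests on two observations. The first is the formula
\[
  \overline{T^{-1/2}ST^{-1/2}}=V^*L^{-1}V,
\]
in which $V$ is a fixed isometry and $L$ is a bounded, strictly accretive operator depending
holomorphically on the parameter. Inversion and compression preserve strict accretivity, so
$\norm{K_1}<1$ follows at once. The second is that the canonical commutation relations bound
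each term of the series for a squeezed state by the preceding term. The limiting ratio is at
most $\norm{K_1}$, so the series converges locally uniformly. Apart from Kato's theorem on
square roots, stated in Section \ref{sec:energy}, we use only basic facts about Schatten
norms, vector-valued holomorphic functions and Fock space.

Several ingredients have earlier sources. For the energy we integrate the same resolvent
difference as \cite{IIMS}; the larger saving concerns the ground state. Our resolvent identity
is a form of the parallel sum \cite{AD}. Formally, its integral is the harmonic-mean
representation \cite{KA} of the geometric mean of $T^{-1}$ and $T^{-1/2}S^2T^{-1/2}$. That such
integrals preserve strict accretivity is known for matrices from Drury \cite{Dru}, and for
bounded operators from Blecher and Wang \cite{BW}. Here $T$ and $T^{-1}$ may both be unbounded,
and we normalize the integrand so that only bounded operators occur. Square integrals in the
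resolvent parameter, like the one in Lemma \ref{lem:Y}, appear in \cite{MSU} and
\cite[Appendix D]{IIMS}. The annihilation equation for squeezed states is classical (see
\cite[Theorem 22]{DerCCR}), and a ratio estimate of the type in Lemma \ref{lem:ratio} was used
by Accardi and Dhahri \cite{AcDh} for quadratic exponential vectors.

Section \ref{sec:model} recalls the model and fixes notation. Section \ref{sec:energy} proves
the resolvent identity and the theorem on the energy. Section \ref{sec:state} treats the ground
state. Section \ref{sec:examples} checks the hypotheses in the models of \cite{IIMS}. We do not
revisit the model-specific results of that paper on exact radii of convergence and on non-zero
total momentum.

\section{Definition of the Model}\label{sec:model}

Throughout, $\sH$ is a separable complex Hilbert space, and inner products are linear in the
second argument. We write $\cB(\sH)$, $\cS_1(\sH)$ and $\cS_2(\sH)$ for the bounded, trace class
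and Hilbert--Schmidt operators, with norms $\norm{\cdot}$, $\norm{\cdot}_1$ and $\norm{\cdot}_2$.
The boson Fock space $\Fb(\sH)$ has vacuum $\Omega$, creation operators $A^*(f)$ and annihilation
operators $A(f)$. On vectors with finitely many particles, $[A(f),A^*(g)]=\inner{f}{g}$.

Fix a conjugation $J$ on $\sH$ and put $K^{\mathrm T}\coloneqq JK^*J$. Let
$\Theta:\cS_2(\sH)\to\sH\otimes\sH$ be the unitary map with $\Theta(\ketbra{u}{Jv})=u\otimes v$.
For $K\in\cS_2(\sH)$, the two-particle creation operator acts on an $m$-particle vector $\Psi$ by
\[
  \Delta^*(K)\Psi\coloneqq\sqrt{(m+1)(m+2)}\;\mathrm{Sym}\big(\Theta(K)\otimes\Psi\big),
\]
where $\mathrm{Sym}$ is the projection onto symmetric tensors. Thus $\Delta^*(K)$ is bounded on
each $m$-particle space and depends there linearly and continuously on $K\in\cS_2(\sH)$. Moreover,
$\Delta^*(\ketbra{u}{Jv})=A^*(u)A^*(v)$.

The Hamiltonians in question are
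\[
  H=d\Gamma_{\mathrm b}(T)+\frac12\sum_{n=1}^\infty\lambda_n\Phi_{\mathrm S}(g_n)^2,
\]
where $d\Gamma_{\mathrm b}$ is second quantization, $\Phi_{\mathrm S}$ is the Segal field, and the
$\lambda_n$ are real. Put $W=\sum_n\lambda_n\ketbra{T^{1/2}g_n}{T^{1/2}g_n}$ and
$S=(T^2+W)^{1/2}$. Under conditions (B1)--(B6) of \cite{MSU}, the ground state energy and the
ground state with vacuum component $1$ are
\begin{equation}\label{eq:physical}
  E=\frac12\tr\big(\overline{S-T}\big),\qquad \Phigt=e^{-\frac12\Delta^*(K_1)}\Omega .
\end{equation}
Here, in the notation of \cite[Section 2]{IIMS},
\[
  K_4=\frac12\,\overline{T^{-1/2}(S-T)T^{-1/2}},\qquad K_1=K_4(1+K_4)^{-1}.
\]
The theorems below concern the right-hand sides of \eqref{eq:physical} for a holomorphic family
$W(z)$. The Hamiltonian gives them their meaning but does not enter the proofs.

\section{Holomorphy of the Ground State Energy}\label{sec:energy}

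We call a bounded operator $X$ \emph{strictly accretive} if
$\Re X\coloneqq(X+X^*)/2\geq\varepsilon$ for some $\varepsilon>0$. The following hypotheses are
those of \cite{IIMS}. They are in force throughout Sections \ref{sec:energy} and \ref{sec:state}.
\begin{itemize}
\item[(C1)] The operator $T$ on $\sH$ is self-adjoint, non-negative and injective.
\item[(C2)] $U\subset\CC$ is open and non-empty, and $W:U\to\cS_1(\sH)$ is holomorphic.
\item[(C3)] Each $W(z)T^{-1}$ maps $\dom(T^{-1})$ into $\dom(T^{-1})$.
\item[(C4)] Each $T^{-1}W(z)T^{-1}$ is bounded, with closure $F(z)\in\cS_1(\sH)$.
\item[(C5)] $F:U\to\cS_1(\sH)$ is holomorphic.
\item[(C6)] Each $N(z)\coloneqq1+F(z)$ satisfies $\Re N(z)>0$.
\end{itemize}
Since $F(z)$ is compact, (C6) says that $N(z)$ is strictly accretive. We often omit the
argument $z$.

If $v\in\dom(T)$, then $Tv\in\dom(T^{-1})$, and (C3) and (C4) give $FTv=T^{-1}Wv$. Hence
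\begin{equation}\label{eq:TNT}
  NTv\in\dom(T),\qquad TNTv=(T^2+W)v,\qquad v\in\dom(T^2).
\end{equation}
In particular, $\Re\inner{v}{(T^2+W)v}=\Re\inner{Tv}{NTv}\geq0$. The operator $T^2+W$ is closed,
and $T^2+W+\lambda$ is bijective for $\lambda>\norm{W}$ by the Neumann series. So $T^2+W$ is
m-accretive, and the following standard result applies to it.

\begin{Theorem}[{\cite[Sections V.3.10--11, Theorem V.3.35]{Kato}}]\label{thm:kato}
Let $B$ be m-accretive. For $\lambda>0$, the operator $B+\lambda$ is bijective and
$\norm{(B+\lambda)^{-1}}\leq\lambda^{-1}$. There is a unique m-accretive square root $B^{1/2}$.
It has $\dom(B)$ as a core, and
\[
  B^{1/2}u=\frac2\pi\int_0^\infty B(B+t^2)^{-1}u\,dt,\qquad u\in\dom(B).
\]
\end{Theorem}

We set $S(z)\coloneqq(T^2+W(z))^{1/2}$. The first of the two main theorems reads as follows.

\begin{Theorem}[{\cite[Theorem 3.2]{IIMS}}]\label{thm:energy}
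Assume (C1)--(C6). For every $z\in U$, the restriction of $S(z)-T$ to $\dom(T^2)$ extends to an
operator $Z(z)\in\cS_1(\sH)$. The functions $Z:U\to\cS_1(\sH)$ and $\tr Z:U\to\CC$ are holomorphic.
\end{Theorem}

We begin with an elementary lemma, valid on any Hilbert space.

\begin{Lemma}\label{lem:acc}
Let $X$ be bounded with $\Re X\geq\varepsilon>0$. Then $X$ is invertible,
$\norm{X^{-1}}\leq\varepsilon^{-1}$, and $X^{-1}$ is strictly accretive. Furthermore,
$\norm{(X-1)(X+1)^{-1}}<1$.
\end{Lemma}

\begin{proof}
Both $\norm{Xu}$ and $\norm{X^*u}$ are at least $\varepsilon\norm{u}$. This gives the first two
assertions, and also the invertibility of $X+1$. The other two follow from
\begin{gather*}
  \Re\inner{Xu}{X^{-1}Xu}=\Re\inner{u}{Xu}\geq\varepsilon\norm{X}^{-2}\norm{Xu}^2,\\
  \norm{(X+1)u}^2-\norm{(X-1)u}^2=4\Re\inner{u}{Xu}
  \geq4\varepsilon\norm{X+1}^{-2}\norm{(X+1)u}^2.\qedhere
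\end{gather*}
\end{proof}

Thus $N(z)^{-1}$ is strictly accretive and holomorphic in $\cB(\sH)$, and
\[
  G(z)\coloneqq1-N(z)^{-1}=N(z)^{-1}F(z)
\]
is holomorphic in $\cS_1(\sH)$. For $t>0$, the operators
\[
  C_t\coloneqq T(T^2+t^2)^{-1/2},\qquad D_t\coloneqq t(T^2+t^2)^{-1/2}
\]
are self-adjoint contractions, norm continuous in $t$, with $C_t^2+D_t^2=1$. We use them to
average $1$ and $N(z)^{-1}$:
\begin{equation}\label{eq:L}
  L_t(z)\coloneqq C_t^2+D_tN(z)^{-1}D_t=1-D_tG(z)D_t .
\end{equation}
On a compact subset of $U$, continuity provides an $\varepsilon\in(0,1]$ with
$\Re N(z)^{-1}\geq\varepsilon$. For $z$ in that subset and all $t>0$, it follows that
\begin{equation}\label{eq:Lacc}
  \Re L_t(z)\geq C_t^2+\varepsilon D_t^2\geq\varepsilon,\qquad
  \norm{L_t(z)^{-1}}\leq\varepsilon^{-1}.
\end{equation}

\begin{Lemma}\label{lem:key}
For all $z\in U$ and $t>0$,
\[
  S(z)^2\big(S(z)^2+t^2\big)^{-1}=C_tL_t(z)^{-1}C_t .
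\]
\end{Lemma}

\begin{proof}
Given $u\in\sH$, put $v=(S^2+t^2)^{-1}u$ and $y=NTv$. By \eqref{eq:TNT}, $y\in\dom(T)$ and
$Ty=S^2v=u-t^2v$. The vector $w=(T^2+t^2)^{1/2}y$ satisfies $C_tw=Ty$ and $D_tw=ty$. Since
$D_tTv=tC_tv$, we get
\[
  L_tw=C_t(u-t^2v)+tD_tTv=C_tu .
\]
Therefore $S^2v=C_tw=C_tL_t^{-1}C_tu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $Z_t(z)\coloneqq S(z)^2(S(z)^2+t^2)^{-1}-T^2(T^2+t^2)^{-1}$. Lemma \ref{lem:key} and the
second resolvent identity give two expressions for this operator:
\begin{align*}
  Z_t&=C_t(L_t^{-1}-1)C_t=C_tL_t^{-1}D_tGD_tC_t,\\
  Z_t&=t^2(T^2+t^2)^{-1}W(S^2+t^2)^{-1}.
\end{align*}
By the first, $Z_t(z)$ is continuous in $(t,z)$ and holomorphic in $z$, with values in
$\cS_1(\sH)$. On a compact subset of $U$, with $\varepsilon$ as in \eqref{eq:Lacc}, the two
together give
\[
  \norm{Z_t(z)}_1\leq\min\big\{\varepsilon^{-1}\norm{G(z)}_1,\ t^{-2}\norm{W(z)}_1\big\}
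  \leq\mathrm{const}\cdot\min\{1,t^{-2}\}.
\]
Hence
\begin{equation}\label{eq:Z}
  Z(z)\coloneqq\frac2\pi\int_0^\infty Z_t(z)\,dt
  =\frac2\pi\int_0^\infty C_t\big(L_t(z)^{-1}-1\big)C_t\,dt
\end{equation}
converges in $\cS_1(\sH)$. It is continuous by dominated convergence, and holomorphic by the
theorems of Fubini and Morera. So is its trace. Theorem \ref{thm:kato}, applied to $T^2+W(z)$
and to $T^2$, shows that $Z(z)=S(z)-T$ on $\dom(T^2)$.
\end{proof}

Since $\dom(T^2)$ is a core for both $S(z)$ and $T$, we also have
\begin{equation}\label{eq:STZ}
  \dom(S(z))=\dom(T),\qquad S(z)=T+Z(z).
\end{equation}

\section{Holomorphy of the Ground State}\label{sec:state}

We first construct $K_1(z)$, and then sum the exponential series in \eqref{eq:physical}.

\subsection{Definition and Holomorphy of $K_1(z)$}

\begin{Theorem}[{\cite[Theorems 4.1--4.3, Lemma 4.4]{IIMS}}]\label{thm:K}
Assume (C1)--(C6). For every $z\in U$, the operator $T^{-1/2}(S(z)-T)T^{-1/2}$ is densely defined
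and bounded. Denote its closure by $2K_4(z)$. Then $1+K_4(z)$ is invertible, and
\[
  K_1(z)\coloneqq K_4(z)(1+K_4(z))^{-1}
\]
satisfies $\norm{K_1(z)}<1$. Both $K_4$ and $K_1$ are holomorphic functions from $U$ to
$\cS_1(\sH)$.
\end{Theorem}

To treat all $t$ at once, we work in $\sK\coloneqq L^2((0,\infty);\sH)$. Let $C$, $D$ and $L(z)$
act on $\sK$ as multiplication by $C_t$, $D_t$ and $L_t(z)$. For $X\in\cB(\sH)$, let $\widehat X$
be multiplication by the constant function $X$. By \eqref{eq:L} and \eqref{eq:Lacc},
$L(z)=1-D\widehat G(z)D$ is strictly accretive and holomorphic in $\cB(\sK)$. By Lemma
\ref{lem:acc}, so is $L(z)^{-1}$.

Define $V:\sH\to\sK$ by
\[
  (Vu)(t)\coloneqq V_tu,\qquad V_t\coloneqq\sqrt{2/\pi}\;T^{1/2}(T^2+t^2)^{-1/2}.
\]
For $\lambda>0$ we have $\frac2\pi\int_0^\infty\lambda(\lambda^2+t^2)^{-1}dt=1$. Since $T$ is
injective, the spectral theorem shows that $V$ is an isometry. Put $Y\coloneqq DV$, so that
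$\norm{Y}\leq1$.

\begin{Lemma}\label{lem:Y}
For $X\in\cS_2(\sH)$, both $\norm{\widehat XY}_2$ and $\norm{Y^*\widehat X}_2$ are at most
$\norm{X}_2$. For $X\in\cS_1(\sH)$, we have $\norm{Y^*\widehat XY}_1\leq\norm{X}_1$.
\end{Lemma}

\begin{proof}
The operators $Y_t=D_tV_t$ are self-adjoint. Hence
\[
  \norm{\widehat XY}_2^2=\int_0^\infty\norm{XY_t}_2^2\,dt
  =\int_0^\infty\norm{Y_tX^*}_2^2\,dt=\norm{YX^*}_2^2\leq\norm{X}_2^2 .
\]
The second bound follows by taking adjoints. For the third, use the polar decomposition to write
$X=X_1X_2$ with $\norm{X_1}_2\norm{X_2}_2=\norm{X}_1$, and apply the first two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Set
\begin{equation}\label{eq:M}
  M(z)\coloneqq V^*L(z)^{-1}V .
\end{equation}
For $f\in\dom(T^{-1/2})$ we have $V_tf=\sqrt{2/\pi}\,C_tT^{-1/2}f$. So \eqref{eq:Z} gives
\[
  \inner{T^{-1/2}g}{ZT^{-1/2}f}=\inner{Vg}{(L^{-1}-1)Vf}=\inner{g}{(M-1)f}
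\]
for all $f,g\in\dom(T^{-1/2})$. As $T^{-1/2}$ is self-adjoint, $T^{-1/2}ZT^{-1/2}f$ is defined and
equals $(M-1)f$. By \eqref{eq:STZ}, the operator $T^{-1/2}(S-T)T^{-1/2}$ is therefore the
restriction of $M-1$ to the dense subspace $\dom(T^{-1/2})\cap\dom(T^{1/2})$. Thus $2K_4=M-1$.

Because $L^{-1}$ is strictly accretive and $V$ is an isometry, $M$ is strictly accretive. By Lemma
\ref{lem:acc}, $1+K_4=(M+1)/2$ is invertible, and $K_1=(M-1)(M+1)^{-1}$ has norm less than $1$.

Finally, insert $L^{-1}=1+(1-L)+(1-L)L^{-1}(1-L)$ and $1-L=D\widehat GD$ into \eqref{eq:M}. This
gives
\[
  2K_4=Y^*\widehat GY+(Y^*\widehat G)\,(DL^{-1}D)\,(\widehat GY).
\]
Recall that $G$ is holomorphic in $\cS_1(\sH)$, and that bounded linear maps preserve holomorphy.
By Lemma \ref{lem:Y}, the first term is holomorphic in the trace norm, and the outer factors of
the second term are holomorphic in the Hilbert--Schmidt norm. The middle factor is holomorphic in
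the operator norm. Hence $K_4$ is holomorphic in $\cS_1(\sH)$, and so is $K_4(1+K_4)^{-1}$.
\end{proof}

\begin{Remark}\label{rem:bound}
Although we do not need it, \eqref{eq:M} also gives a bound that involves $F$ alone:
\[
  \norm{K_1(z)}\leq r\coloneqq\norm{F(z)(2+F(z))^{-1}}<1 .
\]
Here $r<1$ by Lemma \ref{lem:acc} with $X=N$. Put $\kappa=(1-r^2)/(2+2r^2)$. The inequality
$\norm{(X-1)u}\leq r\norm{(X+1)u}$ is equivalent to
\[
  \Re\inner{u}{Xu}\geq\kappa\big(\norm{u}^2+\norm{Xu}^2\big).
\]
The operators $1$ and $N$ satisfy this for all $u$. The second form shows that the property
passes to inverses, to direct sums, from $X$ to $\widehat X$, and to compressions by isometries.
Now $L$ is the compression of $1\oplus\widehat N^{-1}$ by the isometry
$\varphi\mapsto(C\varphi,D\varphi)$. So $L$, $L^{-1}$ and $M$ have the property, and
$\norm{K_1}\leq r$.
\end{Remark}

\subsection{Analytic Continuation of the Ground State}

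For $K\in\cS_2(\sH)$ and $n\geq0$, define the $2n$-particle vector
\[
  \Psi_n(K)\coloneqq\frac1{n!}\Big(-\frac12\Big)^n\Delta^*(K)^n\Omega .
\]
We can now state the second main theorem.

\begin{Theorem}[{\cite[Theorem 4.5]{IIMS}}]\label{thm:state}
Assume (C1)--(C6). The series
\[
  \Phigt(z)\coloneqq e^{-\frac12\Delta^*(K_1(z))}\Omega=\sum_{n=0}^\infty\Psi_n(K_1(z))
\]
converges absolutely in $\Fb(\sH)$ for every $z\in U$, and $\Phigt:U\to\Fb(\sH)$ is holomorphic.
\end{Theorem}

\begin{Lemma}\label{lem:ratio}
For $K\in\cS_2(\sH)$ and $n\geq1$,
\[
  \norm{\Psi_n(K)}^2\leq\Big(\norm{K}^2+\frac{\norm{K}_2^2}{2n}\Big)\norm{\Psi_{n-1}(K)}^2 .
\]
\end{Lemma}

\begin{proof}
Write $\Psi_n=\Psi_n(K)$ and $K_{\mathrm s}=(K+K^{\mathrm T})/2$. Then
$\norm{K_{\mathrm s}}\leq\norm{K}$ and $\norm{K_{\mathrm s}}_2\leq\norm{K}_2$. On each
$m$-particle space,
\[
  [A(f),\Delta^*(K)]=2A^*(K_{\mathrm s}Jf),\qquad[A^*(f),\Delta^*(K)]=0 .
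\]
For $K=\ketbra{u}{Jv}$ these follow from the canonical commutation relations, and they extend to
all $K$ by linearity and continuity. Since $A(f)\Omega=0$, we obtain
\begin{equation}\label{eq:ann}
  A(f)\Psi_n=-A^*(K_{\mathrm s}Jf)\Psi_{n-1}.
\end{equation}

For an $m$-particle vector $\Psi$, an operator $X\in\cB(\sH)$ and an orthonormal basis $(e_j)$,
the definition of $A(\cdot)$ gives
\begin{equation}\label{eq:number}
  \sum_j\norm{A(Xe_j)\Psi}^2=m\norm{(X^*\otimes1\otimes\dots\otimes1)\Psi}^2
  \leq m\norm{X}^2\norm{\Psi}^2,
\end{equation}
with equality for $X=1$. The vectors $Je_j$ also form an orthonormal basis. Combining
\eqref{eq:ann} and \eqref{eq:number} with
$\norm{A^*(g)\Psi}^2=\norm{g}^2\norm{\Psi}^2+\norm{A(g)\Psi}^2$, we find
\begin{align*}
  2n\norm{\Psi_n}^2&=\sum_j\norm{A(Je_j)\Psi_n}^2
   =\sum_j\norm{A^*(K_{\mathrm s}e_j)\Psi_{n-1}}^2\\
  &\leq\big(\norm{K_{\mathrm s}}_2^2+(2n-2)\norm{K_{\mathrm s}}^2\big)\norm{\Psi_{n-1}}^2 .
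\end{align*}
Dividing by $2n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:state}]
By Theorem \ref{thm:K}, $K_1$ is holomorphic in $\cS_2(\sH)$. Each term $\Psi_n(K_1(z))$ is a
continuous polynomial in $K_1(z)$, and hence is holomorphic. On a compact subset of $U$, the same
theorem and continuity provide $\rho<1$ and $c>0$ with $\norm{K_1(z)}\leq\rho$ and
$\norm{K_1(z)}_2\leq c$. On that subset, Lemma \ref{lem:ratio} gives
\[
  \norm{\Psi_n(K_1(z))}\leq b_n\coloneqq\prod_{k=1}^n\Big(\rho^2+\frac{c^2}{2k}\Big)^{1/2}.
\]
Since $b_n/b_{n-1}\to\rho<1$, the sum $\sum_nb_n$ is finite. The series thus converges absolutely,
and uniformly on compact subsets of $U$. By the theorem of Weierstrass, its sum is holomorphic.
\end{proof}

In particular, if $0\in U$, the Maclaurin series of $\tr Z(z)$ and $\Phigt(z)$ converge on every
open disk about $0$ that is contained in $U$.

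\section{Examples}\label{sec:examples}

We take the one-particle operators of the following models from \cite[Section 5]{IIMS}. In each
case $W(z)$ is a polynomial in $z$ with finite-rank coefficients, and (C1)--(C5) hold on $\CC$.
Only (C6) restricts the domain.

\subsection{The single pair interaction model}

Here $W(z)=z\ketbra{T^{1/2}g}{T^{1/2}g}$ with $0\neq g\in\dom(T^{1/2})\cap\dom(T^{-1/2})$. Put
$\gamma=\norm{T^{-1/2}g}^2$. Then $F(z)$ is $\gamma z$ times a rank-one orthogonal projection, so
Theorems \ref{thm:energy} and \ref{thm:state} apply on the half-plane $\Re z>-1/\gamma$. There,
Remark \ref{rem:bound} gives $\norm{K_1(z)}\leq|\gamma z|/|2+\gamma z|$.

\subsection{The Pauli--Fierz model in the dipole approximation}

The parameter $z$ is now the charge. Let $\sH_{\mathrm{ph}}$ be the one-photon space in $d$
dimensions. The coupling functions define a linear map $\tau:\CC^d\to\sH_{\mathrm{ph}}$ with
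$\tau^*\tau=Q^{-2}$, where $Q>0$ depends on the mass and the ultraviolet cutoff. With a harmonic
potential, $\sH=\CC^d\oplus\sH_{\mathrm{ph}}$ and
\[
  F(z)=\begin{pmatrix}0&z\tau^*\\ z\tau&z^2\tau\tau^*\end{pmatrix}.
\]
For $z=x+iy$ and $u=(a,\varphi)$, completing the square gives
\[
  \Re\inner{u}{N(z)u}=\norm{a+x\tau^*\varphi}^2+\norm{\varphi}^2-y^2\norm{\tau^*\varphi}^2 .
\]
So (C6) holds exactly on the strip $|\Im z|<Q$. For the translation-invariant model at total
momentum zero, $F(z)=z^2\tau\tau^*$, and (C6) becomes $\Re(z^2)>-Q^2$.

Both domains contain the disk $|z|<Q$. For $d=3$ and a cutoff at the Compton wave number, $Q$ is
about $17.9$ times the elementary charge, with or without mass renormalization
\cite[Example 5.9]{IIMS}. This recovers the convergence of both expansions at the physical charge.

\end{document}
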